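\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\pmo}{\{\pm1\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\oD}{\overline{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\erf}{erf}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title{The Sample Complexity of Private Marginals for Every $\delta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to universal constant factors, how many records are needed to
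release the one-way marginals of a database $D\in\pmo^{n\times d}$ with error
$\alpha$ under $(\eps,\delta)$-differential privacy. Steinke and Ullman proved
that $n\ge\Omega(\sqrt{d\log(1/\delta)}/\alpha\eps)$, assuming
$\delta\le 1/n^{1+\Omega(1)}$. We assume no relation between $\delta$ and $n$.
For $\eps\le 1$, let
\[
A=\frac{\sqrt{d\cdot\min\{d,\log(2+\eps/\delta)\}}}{\alpha(\eps+\delta)},
\qquad B=\frac1{\alpha^2\delta}.
\]
For every $p\in[1,\infty]$, the sample complexity for normalized $L_p$ error is
\[
\Theta\bigl(B\cdot\min\{p,\ \log(1+A/B)\}\bigr).
\]
A similar formula holds for $\eps$ up to $d/10$. In particular, the factor
$\sqrt{\log(1/\delta)}$ is still necessary when $\delta$ is of order $1/n$.
The lower bound comes from a fingerprinting distribution whose rows form noisy
clusters, which we trace at two levels at once.

We also give a mechanism that attains the bound for worst-case error. For some
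parameters it improves on both noise addition and subsampling by a factor of
order $\log d/\log\log d$.
\end{abstract}

\tableofcontents

\section{Introduction}

Differential privacy \cite{DMNS06,DKMMN06} limits what published statistics can
reveal about any one record of a database. It has a multiplicative parameter
$\eps$ and an additive parameter $\delta$. A basic quantitative question is how
the \emph{sample complexity}, the number of records needed for the statistics to
be both private and accurate, depends on these two parameters.

The standard test case is the vector of \emph{one-way marginals}
$\oD=\frac1n\sum_{i=1}^nD_i$ of a database with rows $D_1,\dots,D_n\in\pmo^d$.
We call a mechanism $M$ \emph{$\alpha$-accurate in $L_p$} if
\[
\forall D\in\pmo^{n\times d}\qquad \E\,\|M(D)-\oD\|_p\le\alpha\, d^{1/p}.
\]
Thus $p=1$ measures the average error and $p=\infty$ the worst-case error.

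For $\delta=0$, Hardt and Talwar \cite{HT10} showed that
$\Omega(d/\alpha\eps)$ records are needed. For $\delta=o(1/n)$, Bun, Ullman,
and Vadhan \cite{BUV14} used fingerprinting codes to prove a bound of
$\tilde\Omega(\sqrt d/\alpha\eps)$, and later analyses, such as that of Dwork
et al.\ \cite{DSSUV15}, avoid the logarithmic loss. Steinke and Ullman
\cite{SU16} connected the two regimes. They proved
\begin{equation}\label{eq:SU}
n\ge\Omega\left(\frac{\sqrt{d\log(1/\delta)}}{\alpha\eps}\right)
\qquad\text{when }\ 2^{-\Omega(n)}\le\delta\le 1/n^{1+\Omega(1)},
\end{equation}
which matches Gaussian noise. The factor $\sqrt{\log(1/\delta)}$ has since been
obtained for population means \cite{CWZ21}, under the same upper limit on
$\delta$, and for other families of queries \cite{LT24}.

The proof of \eqref{eq:SU} uses groups of about $\log(1/n\delta)$ rows, so it
gains nothing at a value such as $\delta=1/(100n)$. To our knowledge, a gap of
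$\sqrt{\log n}$ has remained there. For still larger $\delta$ a second mechanism
becomes competitive. Averaging $\delta n$ random rows is
$(0,\delta)$-differentially private and has average error about
$1/\sqrt{\delta n}$ in every dimension (see e.g.\ \cite{KU20}).

We give matching bounds across all of these regimes. Throughout the paper,
\begin{equation}\label{eq:range}
d\ge1,\quad 0\le\eps\le\max\{1,d/10\},\quad 0\le\delta\le 1/10,\quad
\eps+\delta>0,\quad 0<\alpha\le 1/10,
\end{equation}
and we write
\[
\Lambda=\eps+\log\Bigl(2+\frac\eps\delta\Bigr),\qquad
a=\frac{\sqrt{d\min\{d,\Lambda\}}}{\eps+\delta},\qquad
A=\frac a\alpha,\qquad B=\frac1{\alpha^2\delta}.
\]
Here $A$ is the cost of adding noise and $B$ is the cost of subsampling. If
$\delta=0$, then $\Lambda=B=\infty$.

\begin{thm}[Main Theorem]\label{thm:main}
There are universal constants $c,C>0$ such that the following holds for all
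parameters satisfying \eqref{eq:range} and all $p\in[1,\infty]$. Let
\[
n_p^*=B\cdot\min\bigl\{p,\ \log(1+A/B)\bigr\},
\]
with $n_p^*=A$ if $\delta=0$.
\begin{enumerate}
\item If an $(\eps,\delta)$-differentially private mechanism on
$\pmo^{n\times d}$ is $\alpha$-accurate in $L_p$, then $n\ge c\,n_p^*$.
\item If $n\ge C\,n_p^*$, then such a mechanism exists, and it is efficient.
\end{enumerate}
\end{thm}

Since $n_1^*=\Theta(\min\{A,B\})$, we obtain the following form of
\eqref{eq:SU}.

\begin{cor}\label{cor:main}
Suppose also that $\eps\le1$ and $2^{-d}\eps\le\delta\le\eps/2$, and that
$\delta\le c/(\alpha^2n)$ for a small enough universal $c>0$. Then every
$(\eps,\delta)$-differentially private mechanism that is $\alpha$-accurate in
$L_1$ has
\[
n\ge\Omega\left(\frac{\sqrt{d\log(\eps/\delta)}}{\alpha\eps}\right).
\]
\end{cor}

The condition $\delta\le c/(\alpha^2n)$ is optimal up to the constant, because
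subsampling is accurate once $\delta\ge C/(\alpha^2n)$. The limit $\eps=O(d)$ in
\eqref{eq:range} is also needed. At $\eps=d$ and $n=1$, randomized response on
the whole row is exactly correct except with probability $(2/e)^d$, so the
formula fails. We do not determine the leading constant (see \cite{WBP26} for
additive-noise mechanisms), and we do not treat $\alpha$ close to $1$ (see
\cite{PTU24}).

\subsection{Average-Case Versus Worst-Case Error}

When $\delta$ is small, the two notions of error have the same sample
complexity. This was shown for $\delta=0$ in \cite{SU16}, which came within a
factor $\sqrt{\log\log d}$ for $\delta>0$. Dagan and Kur \cite{DK22} removed that
factor for most $\delta$, and Ghazi, Kumar, and Manurangsi \cite{GKM21} removed
it for all $\delta$.

Theorem~\ref{thm:main} shows that the two notions separate exactly when
$A\gg B$:
\[
n_1^*=\Theta(\min\{A,B\}),\qquad n_\infty^*=B\log(1+A/B).
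\]
For average error, the better of the two known mechanisms is always optimal.
For worst-case error it is not. Those mechanisms give
$O(\min\{A,B\log(2d)\})$, whereas at $A=B\log d$ we need only $O(B\log\log d)$
records.

The closest earlier results on the term $B$ count the records that a tracing
attack can identify \cite{DSSUV15,ADHLR24,VHADLR25}. In stochastic convex
optimization, Voitovych et al.\ \cite{VHADLR25} trace $\Omega(1/\alpha^2)$ records
when $\alpha\le O(\sqrt{d/\log(1/\xi)}/n)$, where $\xi$ is the false-positive
rate. In $\ell_1$ geometry they trace $\Omega(\log d/\alpha^2)$ records, with
$d^{0.49}$ in place of $\sqrt d$. Results of this kind lead to the term $B$ when
$B$ is well below $A$, but they do not locate the transition.

\begin{figure}[h]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c||c|c|}
\hline
$\delta$&Error&Type&Previous bound&This work\\
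\hline\hline
$\le n^{-1-\Omega(1)}$&any $L_p$&Both&
$\Theta(\sqrt{d\log(1/\delta)}/\alpha)$ \cite{SU16,GKM21}&same\\
\hline
$c/n$&any $L_p$&Lower&$\Omega(\sqrt d/\alpha)$ \cite{BUV14,DSSUV15}&
$\Omega(\sqrt{d\log(1/\delta)}/\alpha)$\\
\hline
any&$L_1$&Lower&partial, see above&$\Omega(\min\{A,B\})$\\
\hline
any&$L_\infty$&Lower&partial, see above&$\Omega(B\log(1+A/B))$\\
\hline
any&$L_\infty$&Upper&$O(\min\{A,B\log(2d)\})$&$O(B\log(1+A/B))$\\
\hline
\end{tabular}
\caption{Bounds on the number of records, for $\eps=1$ and $\delta\ge2^{-d}$.}
\end{figure}

\subsection{Techniques}

\paragraph{Lower Bounds:}
Take $\eps=1$. Steinke and Ullman repeat each row of a fingerprinting code $k$
times and apply group privacy. Each distinct row may then be exposed with
probability about $e^k\delta$, and ruling out every exposure requires
$e^k\delta\lesssim k/n$. For exact copies this loss is real, since a thresholded
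histogram can publish a row of multiplicity $k$ with about that probability.

We replace the copies by $k\approx\frac12\log(1/\delta)$ independent noisy
versions of a hidden center. Group privacy shows that the output is only weakly
correlated with a given center, except with probability $O(\sqrt\delta)$. The new
step handles these exceptions. The correlation with a center equals the sum of
the correlations with the noise vectors of its rows, up to a Gaussian term of
bounded variance. So a mechanism that exposes a center strongly must also expose
individual rows, and each of those events has probability only $O(\delta)$. The
total effect of the $O(\delta n)$ exposed rows is controlled by a bound on the sum
of squared correlations, an idea used in \cite{DSSUV15,ADHLR24,VHADLR25}.

This gives the bound for $L_1$. We pass to $L_p$ by encoding $r$ independent
instances in $2^r$ times as many columns, in the spirit of the composition
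theorem of \cite{BUV14}.

\paragraph{Upper Bounds:}
We average a subsample and then privately repair its worst coordinates.
Repairing a first estimate goes back to \cite{SU16}, and our schedule of repairs
follows \cite{GKM21}. We use noisy top-$k$ selection in place of their sparse
vector step. This gives a short recursion on the order statistics of the error
that applies to any initial estimate.

\section{Preliminaries}

Logarithms are natural unless a base is shown, and $\sign(0)=1$. The letters
$c,C$ denote positive universal constants that may change between occurrences.
The symbols $\lesssim,\gtrsim,\asymp$ hide such constants.

\begin{definition}[Differential Privacy \cite{DMNS06,DKMMN06}]
A randomized map $M$ on lists of rows is \emph{$(\eps,\delta)$-differentially
private} (DP) if $\Prob[M(D)\in S]\le e^\eps\,\Prob[M(D')\in S]+\delta$ for all
measurable $S$ and all $D,D'$ that differ in at most one row.
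\end{definition}

Iterating the definition gives the following standard fact.

\begin{fact}[Group Privacy]\label{fact:group}
An $(\eps,\delta)$-DP mechanism is
$(k\eps,\ \delta\sum_{i<k}e^{i\eps})$-DP with respect to changes of at most $k$
rows.
\end{fact}

We prove our lower bounds for the average error in the column \emph{sums} of a
random database. Define
\[
R_{\eps,\delta}(n,d)=\sup_\pi\ \inf_M\ \frac nd\,
\E_{D\sim\pi,\,M}\|M(D)-\oD\|_1,
\]
where $\pi$ ranges over distributions on $\pmo^{n\times d}$ and $M$ over
$(\eps,\delta)$-DP mechanisms. Set $R_{\eps,\delta}(0,d)=0$. If such a mechanism
is $\alpha$-accurate in $L_1$, then $R_{\eps,\delta}(n,d)\le\alpha n$.

\begin{fact}[Copying and Padding]\label{fact:copy}
Suppose that $km\le n$, and that every $(\eps,\delta)$-DP mechanism is
$(\eps',\delta')$-DP with respect to changes of at most $k$ rows. Then
$R_{\eps,\delta}(n,d)\ge k\,R_{\eps',\delta'}(m,d)$. In particular,
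$R_{\eps,\delta}(n,d)$ is nondecreasing in $n$.
\end{fact}

\begin{proof}
Repeat each of the $m$ rows $k$ times and append $n-km$ all-ones rows. Run the
mechanism, subtract the known contribution of the padding, and rescale.
\end{proof}

\begin{fact}\label{fact:Q}
Let $\delta>0$, $u=\eps/\delta$, and $Q=A/B$. Then $\Lambda\le2(1+u)$ and
$d\ge50(1+u)Q^2$.
\end{fact}

\begin{proof}
The first claim follows from $\eps\le u$ and $\log(2+u)\le1+u$. For the second,
$Q^2=(\alpha\delta a)^2\le\alpha^2d\Lambda/(1+u)^2\le d/(50(1+u))$.
\end{proof}

\section{Lower Bounds for Approximate Differential Privacy}

The core of the lower bound is the following statement about average error.

\begin{thm}\label{thm:L1}
For all $d,\eps,\delta$ satisfying \eqref{eq:range} and all $n\ge1$,
\[
R_{\eps,\delta}(n,d)\ge\min\bigl\{0.45\,n,\ c\,a,\ c\sqrt{n/\delta}\bigr\}.
\]
In particular, if $\alpha\le1/10$ and $R_{\eps,\delta}(n,d)\le4\alpha n$, then
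$n\gtrsim\min\{A,B\}$.
\end{thm}

We first bound the correlation of a private output with single rows, and then
with clusters. We then prove Theorem~\ref{thm:L1} and deduce the first part of
Theorem~\ref{thm:main}.

\subsection{Tracing Rows}

Call a random vector or matrix \emph{standard} if its entries are independent
and are either all $N(0,1)$ or all uniform in $\pmo$. The three lemmas in this
subsection adapt known tracing arguments \cite{DSSUV15,VHADLR25}.

\begin{lem}\label{lem:tail}
Let $w\in\R^d$ be standard, and let $v\in[-1,1]^d$ be an $(\eps,\delta)$-DP
function of the single row $w$. Then
$\Prob[\ip vw>t]\le e^{\eps-t^2/2d}+\delta$ for all $t\ge0$.
\end{lem}

\begin{proof}
Let $v'$ be the output on an independent copy of $w$. By privacy,
$\Prob[\ip vw>t]\le e^\eps\,\Prob[\ip{v'}w>t]+\delta$. Given $v'$, the variable
$\ip{v'}w$ is subgaussian with variance proxy $\|v'\|_2^2\le d$.
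\end{proof}

\begin{lem}\label{lem:one}
Let $\delta\le1/10$. If $\eps\le\max\{1,d/128\}$, then
$R_{\eps,\delta}(1,d)\ge0.45$. If $\eps\le\max\{1,d/10\}$, then
$R_{\eps,\delta}(1,d)\ge0.08$.
\end{lem}

\begin{proof}
Let the row $x$ be uniform. We may clip the output $y$ to $[-1,1]^d$, so that
$\|y-x\|_1=d-\ip yx$. Let $f=\E(1-\ip yx/d)/2$, so that the error is $2f$.

Comparing the inputs $x$ and $-x$ gives $1-f\le e^\eps f+\delta$. For $\eps\le1$
this yields $2f\ge1.8/(1+e)>0.45$. For $\eps>1$, Lemma~\ref{lem:tail} gives
$2f\ge(1-s)(0.9-e^{\eps-s^2d/2})$ for every $s\in(0,1)$. Take $s=1/4$ if
$\eps\le d/128$, and $s=0.9$ if $\eps\le d/10$. In both cases the exponent is at
most $-3$, and the claims follow.
\end{proof}

For a standard $m\times d$ matrix $\Xi$, the operator norm satisfies
$\|\Xi\|\le\sqrt d+C(\sqrt m+s)$ with probability at least $1-2e^{-s^2}$, for all
$s\ge0$ \cite[Theorem~4.6.1]{V18}. Integrating the tail gives a universal $C_0$
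with
\begin{equation}\label{eq:op}
(\E\|\Xi\|^2)^{1/2}\le\sqrt d+C_0\sqrt m.
\end{equation}

\begin{lem}\label{lem:rows}
Let $\Xi$ be a standard matrix with rows $\xi_1,\dots,\xi_m\in\R^d$, and let
$v\in[-1,1]^d$ be an $(\eps,\delta)$-DP function of these rows, with
$0<\delta<1$. Put $\lambda=\eps+\log(1/\delta)$ and $t=\sqrt{2d\lambda}$. Then
\[
\E\sum_{i=1}^m(\ip v{\xi_i}-t)_+\le\sqrt{2\delta md}\,(\sqrt d+C_0\sqrt m).
\]
\end{lem}

\begin{proof}
Let $I=\{i:\ip v{\xi_i}>t\}$. Applying Lemma~\ref{lem:tail} to each row,
conditionally on the others, gives $\E|I|\le2\delta m$. The sum is at most
$\sqrt{|I|}\,\|\Xi v\|_2\le\sqrt{|I|d}\,\|\Xi\|$. Now use Cauchy--Schwarz and
\eqref{eq:op}.
\end{proof}

\subsection{Tracing Clusters}

In this subsection $\eps\ge1$ and $0<\delta\le1/10$. Put
\[
\lambda=\eps+\log(1/\delta),\qquad
k=\left\lceil\frac{\log(1/\delta)}{2\eps}\right\rceil.
\]
Since $k\le1+\frac1{2\eps}\log(1/\delta)$ and $1+x\le e^x$, we have
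\begin{equation}\label{eq:k}
\frac\lambda{3\eps}\le k\le\frac\lambda\eps,\qquad
e^{(k-1)\eps}\le\delta^{-1/2},\qquad k\sqrt\delta\le1.
\end{equation}

\begin{definition}[Clustered Rows]\label{def:cluster}
Let $N\ge1$ be an integer and let $\tau>0$. Draw $\mu\in\R^d$ with independent
coordinates of density $e^{-|x|/\tau}/2\tau$. Independently, draw
$\zeta_b,\xi_{bi}\sim N(0,I_d)$ for $b\in[N]$ and $i\in[k]$. The \emph{clustered
rows} are the $Nk$ vectors
\[
g_{bi}=\mu+\zeta_b+\xi_{bi}.
\]
\end{definition}

\begin{lem}[Two-Level Tracing]\label{lem:cluster}
There is a universal $C_1$ such that every $(\eps,\delta)$-DP function
$v\in[-1,1]^d$ of the clustered rows satisfies
\[
\E\ip v{\sign\mu}\le\tau\,\Gamma\,d,\qquad\text{where }\
\Gamma=C_1\bigl(N\sqrt{\lambda/d}+\sqrt{\delta Nk}\bigr).
\]
\end{lem}

\begin{proof}
Define the cluster scores $U_b=\ip v{\zeta_b}$ and the row scores
$Z_{bi}=\ip v{\xi_{bi}}$. Let $t=\sqrt{2d\lambda}$.

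We start with a fingerprinting identity of the usual kind (compare
\cite{DSSUV15,SU17,KLSU19}). The law of $v$ depends on $\mu$ only through the
centers $\mu+\zeta_b$. Differentiating their Gaussian density shows that
$F(\mu)=\E[v\mid\mu]$ is smooth, with
$\partial_jF_j(\mu)=\E[v_j\sum_b\zeta_{bj}\mid\mu]$. Both $F$ and this derivative
are bounded. Integration by parts against the density of $\mu_j$ gives
$\E\,\partial_jF_j(\mu)=\E[v_j\sign\mu_j]/\tau$. Summing over $j$,
\begin{equation}\label{eq:fp}
\E\ip v{\sign\mu}=\tau\sum_b\E U_b.
\end{equation}

Next let $E_b$ be the event $U_b>t$. Changing $\zeta_b$ changes $k$ rows. We
condition on $\mu$, the $\xi$'s, and the other $\zeta$'s, and apply
Fact~\ref{fact:group} and Lemma~\ref{lem:tail}. By \eqref{eq:k},
\begin{equation}\label{eq:Eb}
\Prob[E_b]\le e^{k\eps-\lambda}+\delta\sum_{i<k}e^{i\eps}
\le\delta e^{(k-1)\eps}\Bigl(1+\frac1{1-e^{-1}}\Bigr)\le3\sqrt\delta.
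\end{equation}

To bound $U_b$ on $E_b$, consider
\[
r_b=\sum_{i=1}^k\xi_{bi}-\zeta_b\sim N(0,(k+1)I_d).
\]
For each $i$, the covariance of $r_b$ with $\zeta_b+\xi_{bi}$ is $I_d-I_d=0$.
These vectors are jointly Gaussian, and they are independent of $\mu$ and of the
noise in the other clusters. Therefore $r_b$ is independent of all the rows, and
hence of $v$. In particular, $\E\ip v{r_b}^2\le(k+1)d$.

Since $U_b=\sum_iZ_{bi}-\ip v{r_b}$, we have pointwise
\[
U_b\le t+U_b\one_{E_b}
\le t+kt\,\one_{E_b}+|\ip v{r_b}|\,\one_{E_b}+\sum_i(Z_{bi}-t)_+.
\]
By \eqref{eq:k} and \eqref{eq:Eb}, the second term has expectation at most $3t$.
By Cauchy--Schwarz, the third has expectation at most
$(3(k+1)d\sqrt\delta)^{1/2}\le\sqrt{6d}\le2t$.

Finally, given $\mu$ and all the $\zeta_b$, the vector $v$ is an
$(\eps,\delta)$-DP function of the $Nk$ standard rows $\xi_{bi}$. So
Lemma~\ref{lem:rows} bounds the last term, summed over $b$, and
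\[
\sum_b\E U_b\le6Nt+d\sqrt{2\delta Nk}+C_0Nk\sqrt{2\delta d}
\le(6+C_0)Nt+d\sqrt{2\delta Nk}.
\]
The last step uses $k\sqrt\delta\le1$ and $t\ge\sqrt{2d}$. Substituting into
\eqref{eq:fp} completes the proof.
\end{proof}

\subsection{Average-Case Error}

\begin{proof}[Proof of Theorem~\ref{thm:L1}]
Write $R=R_{\eps,\delta}(n,d)$. We first normalize the privacy parameters. Let
\[
k_0=\max\Bigl\{1,\Bigl\lfloor\frac1{20(\eps+\delta)}\Bigr\rfloor\Bigr\},\quad
\eps'=\max\{1,\eps\},\quad\delta'=(2k_0-1)\delta,\quad
\lambda=\eps'+\log(1/\delta').
\]
Then $\delta'\le1/10$, and $k_0=1$ whenever $\eps'>1$. By Fact~\ref{fact:group},
every $(\eps,\delta)$-DP mechanism is $(\eps',\delta')$-DP for changes of at most
$k_0$ rows. Indeed, if $k_0\ge2$, then $k_0\eps\le1/20$ and
$k_0e^{1/20}\le2k_0-1$.

We have $k_0\asymp\eps'/(\eps+\delta)$. We also have $\lambda\asymp\Lambda$. This
is immediate for $\eps\ge1$, and for $\eps<1$ it follows from
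$1/\delta'\asymp1+\eps/\delta$. Hence
\begin{equation}\label{eq:a}
a\asymp\frac{k_0}{\eps'}\sqrt{d\min\{d,\lambda\}}.
\end{equation}
Let $\gamma\in(0,1)$ be a small universal constant, whose size is dictated by
Cases 2 and 3 below.

\medskip\noindent\textbf{Case 1: $\lambda\ge\gamma d$.}
This includes $\delta=0$. Let
$j=\max\{1,\lfloor\gamma d/(200\eps')\rfloor\}$, so that $a\lesssim jk_0$. We use
$m=\min\{n,jk_0\}$ copies of a single row. By Facts~\ref{fact:group} and
\ref{fact:copy},
\[
R\ge m\,R_{j\eps',\delta''}(1,d),\qquad\text{where }\
\delta''=\delta'\sum_{i<j}e^{i\eps'}.
\]
If $j\ge2$, then $j\eps'\le\min\{d,\lambda\}/200$ and $\lambda\ge400$. So
$\delta''\le e^{(j+1)\eps'-\lambda}\le1/10$, and Lemma~\ref{lem:one} gives
$R\ge0.45m$. The same conclusion holds if $j=\eps'=1$. Otherwise $j=k_0=1$, and
Lemma~\ref{lem:one} gives $R\ge0.08\gtrsim a$. In every case
$R\ge\min\{0.45n,ca\}$.

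\medskip\noindent\textbf{Case 2: $\lambda<\gamma d$ and $\delta'>\gamma$.}
Here $\lambda\asymp\eps'$ and $k_0\asymp1/\delta$, so
$a\asymp k_0\sqrt{d/\lambda}$. If $n<k_0$, then $\eps'=1$, and $n$ copies of a
single row give $R\ge0.45n$. Otherwise let
$m=\min\{\lfloor n/k_0\rfloor,\lfloor\gamma d/\lambda\rfloor\}\ge1$.

Take $m$ uniform rows with sum $S$. Let $y$ be an $(\eps',\delta')$-DP estimate of
$S$, and let $v=\sign y$. For small enough $\gamma$, Lemma~\ref{lem:rows} gives
\[
\E\ip vS\le m\sqrt{2d\lambda}+\sqrt{2\delta'md}\,(\sqrt d+C_0\sqrt m)
\le d\sqrt m\Bigl(\sqrt{2\gamma}+\frac{1+C_0\sqrt\gamma}{\sqrt5}\Bigr)
\le\frac{d\sqrt m}2.
\]
On the other hand, $\E S_j^2=m$ and $\E S_j^4\le3m^2$, so H\"older's inequality
gives $\E\|S\|_1\ge d\sqrt{m/3}$. Since
$\|y-S\|_1\ge(\|S\|_1-\ip vS)/2$, we obtain
$R_{\eps',\delta'}(m,d)\ge\sqrt m/30$. By Fact~\ref{fact:copy},
\[
R\ge k_0\sqrt m/30\gtrsim\min\{\sqrt{n/\delta},\ a\}.
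\]

\medskip\noindent\textbf{Case 3: $\lambda<\gamma d$ and $\delta'\le\gamma$.}
Let $k$ be the cluster size for the parameters $(\eps',\delta')$, and put
\[
K=k_0k,\qquad m=\min\{n,\ K\lfloor\gamma d/\lambda\rfloor\},\qquad
N=\lceil m/K\rceil.
\]
By \eqref{eq:k} and \eqref{eq:a}, $a\asymp K\sqrt{d/\lambda}$. Let $\Gamma$ be as
in Lemma~\ref{lem:cluster} for $(\eps',\delta')$, and set $\tau=1/(10\Gamma)$.
Since $N\le\gamma d/\lambda$ and $\delta'k\le\sqrt{\delta'}\le\sqrt\gamma$,
\begin{equation}\label{eq:tau}
\tau\sqrt N\ge\frac1{20C_1\gamma^{1/4}}.
\end{equation}

Draw the clustered rows. List the vectors $\sign(g_{bi})$ cluster by cluster,
repeating each $k_0$ times, and let $D$ consist of the first $m$ rows of this
list. Let $y$ be the output of any $(\eps,\delta)$-DP mechanism on $D$. Then $y$
is an $(\eps',\delta')$-DP function of the clustered rows.

Given $\mu$, each entry in column $j$ has mean $h(\mu_j)$, where
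$h(x)=\erf(x/2)$, and variance $1-h(\mu_j)^2$. Different clusters are
conditionally independent, and each makes up at most a fraction
$\min\{1,K/m\}\le2/N$ of $D$. Also
$\int_\R(1-h^2)\le2\int_\R(1-|h|)=8/\sqrt\pi$, and the density of $\mu_j$ is at
most $1/2\tau$. Therefore
\begin{equation}\label{eq:samp}
\E(\oD_j-h(\mu_j))^2\le\frac2N\min\{1,3/\tau\}.
\end{equation}

Let $\beta=h(\tau/20)$, and let $v_j$ be $y_j/\beta$ clipped to $[-1,1]$. If
$|\mu_j|\ge\tau/20$, then $|h(\mu_j)|\ge\beta$, and so
\[
|y_j-h(\mu_j)|\ge\beta\,(1-v_j\sign\mu_j).
\]
The event $|\mu_j|<\tau/20$ has probability at most $1/20$, and the right side
never exceeds $2\beta$. Lemma~\ref{lem:cluster} gives
$\E\ip v{\sign\mu}\le d/10$. Hence
$\frac1d\sum_j\E|y_j-h(\mu_j)|\ge0.8\beta$, and with \eqref{eq:samp},
\begin{equation}\label{eq:err}
\frac1d\,\E\|y-\oD\|_1\ge0.8\,h(\tau/20)-\sqrt{\frac2N\min\{1,3/\tau\}}.
\end{equation}

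There is a universal $\tau_0$, independent of $\gamma$, such that the right side
is at least $0.45$ for all $\tau\ge\tau_0$ and $N\ge1$. For $\tau<\tau_0$,
concavity gives $h(\tau/20)\ge c_0\tau$, with $c_0=h(\tau_0/20)/\tau_0$. By
\eqref{eq:tau}, we may choose $\gamma$ so small that
$\sqrt{2/N}\le0.4c_0\tau$, and so that $N=1$ forces $\tau\ge\tau_0$. Then the
right side of \eqref{eq:err} is at least $0.45$ if $N=1$, and is always at least
$\min\{0.45,\ 0.4c_0\tau\}$.

If $N\ge2$, then $m\ge NK/2$ and $\delta'Nk\le2\delta NK\le4\delta m$. Thus
\[
m\tau\gtrsim\min\Bigl\{\frac mN\sqrt{d/\lambda},\ \frac m{\sqrt{\delta'Nk}}\Bigr\}
\gtrsim\min\{a,\ \sqrt{m/\delta}\}.
\]
For every $N$ we therefore have
$R\ge R_{\eps,\delta}(m,d)\ge\min\{0.45m,\ ca,\ c\sqrt{m/\delta}\}$. This is the
claim if $m=n$. If $m<n$, then $m\gtrsim Kd/\lambda\gtrsim a$. Since
$K\delta\le k\delta'\le1$, we also have
$\sqrt{m/\delta}\ge\sqrt{mK}\gtrsim a$. So $R\gtrsim a$.
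\end{proof}

\subsection{From $L_1$ Error to $L_p$ Error}

\begin{lem}[Direct Sum]\label{lem:sum}
Let $r\ge1$ be an integer with $r+1\le p$ and
$d'=\lfloor d/2^r\rfloor\ge1$. Let $n=m_1+\dots+m_r$ for integers $m_l\ge0$. If
some $(\eps,\delta)$-DP mechanism $M$ on $\pmo^{n\times d}$ is $\alpha$-accurate
in $L_p$, then
\[
\sum_{l=1}^rR_{\eps,\delta}(m_l,d')\le4\alpha n.
\]
\end{lem}

\begin{proof}
Draw independent databases $D^l\in\pmo^{m_l\times d'}$ from arbitrary
distributions $\pi_l$. We build $D\in\pmo^{n\times d}$ as follows. Index $d'2^r$
of its columns by pairs $(j,\sigma)\in[d']\times\pmo^r$, and fill the other
columns with ones. Each row $x$ of $D^l$ becomes a row of $D$ with entry
$\sigma_lx_j$ in column $(j,\sigma)$.

Let $s_j\in\R^r$ list the sums of column $j$ in $D^1,\dots,D^r$. Column
$(j,\sigma)$ of $D$ then sums to $\ip\sigma{s_j}$. Let $\hat s_j\in\R^r$ be the
minimizer of least Euclidean norm of
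$\max_\sigma|nM(D)_{j,\sigma}-\ip\sigma{\hat s_j}|$. Writing $\Delta=M(D)-\oD$,
\[
\|\hat s_j-s_j\|_1=\max_\sigma\ip\sigma{\hat s_j-s_j}
\le2n\max_\sigma|\Delta_{j,\sigma}|.
\]
By H\"older's inequality and $d/d'\le2^{r+1}\le2^p$,
\[
\frac1{d'}\,\E\sum_j\|\hat s_j-s_j\|_1
\le2n\,(d')^{-1/p}\,\E\|\Delta\|_p\le2n\alpha\,(d/d')^{1/p}\le4\alpha n.
\]
For each $l$, regard the other databases as internal randomness. Then
$(\hat s_{j,l})_{j\in[d']}$ is an $(\eps,\delta)$-DP estimate of the column sums
of $D^l$. Taking the supremum over $\pi_1,\dots,\pi_r$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
Accuracy in $L_p$ implies accuracy in $L_1$, so Theorem~\ref{thm:L1} gives
$n\gtrsim\min\{A,B\}$. This suffices if $p<2$ or $Q=A/B<4$. Otherwise let
\[
r=\lfloor\min\{p,\log_2Q\}\rfloor-1\ge1,\qquad d'=\lfloor d/2^r\rfloor.
\]
Then $rB\asymp n_p^*$. By Fact~\ref{fact:Q}, $d'\ge d/Q\ge200(1+\eps)$. The value
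$A'$ of $A$ in dimension $d'$ satisfies $A'\ge(d'/d)A\ge B$.

Split $n$ into $r$ parts, each at most $\lceil n/r\rceil$. By
Lemma~\ref{lem:sum}, some part $m_l\ge1$ has
$R_{\eps,\delta}(m_l,d')\le4\alpha m_l$. Since $4\alpha<0.45$,
Lemma~\ref{lem:one} rules out $m_l=1$. Hence $n>r$ and $m_l\le2n/r$.
Theorem~\ref{thm:L1} in dimension $d'$ gives $m_l\gtrsim\min\{A',B\}=B$, and so
$n\gtrsim rB$.
\end{proof}

\section{New Mechanisms for $L_\infty$ Error}

We account for privacy with zero-concentrated differential privacy \cite{BS16}.
A mechanism is \emph{$\rho$-zCDP} if, on databases differing in one row, its output
distributions have R\'enyi divergence of order $1+s$ at most $(1+s)\rho$ for all
$s>0$. We use three facts from \cite{BS16}. The parameters add under adaptive
composition. An $(\eps,0)$-DP mechanism is $\eps^2/2$-zCDP. Adding
$N(0,\sigma^2)$ to a statistic of sensitivity $\kappa$ is
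$\kappa^2/2\sigma^2$-zCDP.

We also need the following conversion, proved in Appendix~\ref{app:conv}.

\begin{lem}\label{lem:conv}
Let $\delta>0$ and $\rho=(\eps+\delta)^2/(32\Lambda)$. Every $\rho$-zCDP mechanism
is $(\eps,\delta/2)$-DP.
\end{lem}

\subsection{Repairing an Estimate}

For $y\in\R^d$, let $\err_k(y)$ be the $k$-th largest of the numbers
$|y_j-\oD_j|$, with $\err_k(y)=0$ for $k>d$.

\begin{thm}\label{thm:repair}
Let $k\le2d$ be a power of two, let $\rho>0$, and let $y\in\R^d$ be fixed. The
mechanism in Figure~\ref{fig:repair} is $\rho$-zCDP, and its output $y'$ satisfies
\[
\E\|y'-\oD\|_\infty\le\err_k(y)+\frac Cn\sqrt{\frac k\rho}\,\log\frac{4d}k.
\]
\end{thm}

\begin{figure}[ht]
\begin{framed}
\noindent Parameters: $k$ and $\rho$. Input: $D\in\pmo^{n\times d}$ and an
estimate $y\in\R^d$.

\smallskip\noindent For $i=0,1,\dots,\log_2k-1$:
\begin{enumerate}\setlength{\itemsep}{0pt}
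\item Let $\ell=k2^{-i}$ and $\eta=2^{i/4}\,n\sqrt{\rho/(70k)}$.
\item For $j\in[d]$, draw independent standard Gumbel variables $G_j$ and
$z_j\sim N(0,1)$.
\item Select the $\min\{2\ell,d\}$ coordinates with the largest scores
$|y_j-\oD_j|+G_j/\eta$.
\item For each selected $j$, replace $y_j$ by $\oD_j+z_j/\eta$.
\end{enumerate}
\noindent Output the final value of $y$.
\end{framed}
\vspace{-4mm}
\caption{The repair mechanism.}\label{fig:repair}
\end{figure}

\begin{proof}
We begin with privacy. Step 3 has the same distribution as drawing coordinates
one at a time without replacement, with probabilities proportional to
$\exp(\eta|y_j-\oD_j|)$ \cite{DR19}. Each draw is an exponential mechanism
\cite{MT07} whose score has sensitivity $2/n$. It is therefore $(4\eta/n,0)$-DP,
and so $8\eta^2/n^2$-zCDP. Each replacement in Step 4 is $2\eta^2/n^2$-zCDP. A
round costs at most $20\ell\eta^2/n^2$, and the total cost is at most
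$\frac{20}{70}\rho\sum_{i\ge0}2^{-i/2}<\rho$.

For accuracy, consider one round, which turns $y$ into $\tilde y$. Put
$w_j=|G_j|+|z_j|$, and let $w_{(q)}$ be the $q$-th largest of these. A selected
coordinate has new error at most $w_j/\eta$.

Suppose some coordinate is not selected, so that $2\ell<d$. Fewer than $\ell$
coordinates have error above $\err_\ell(y)$, and fewer than $\ell$ have
$G_j>w_{(\ell)}$. So fewer than $2\ell$ scores exceed
$\err_\ell(y)+w_{(\ell)}/\eta$, and all of those coordinates are selected. An
unselected coordinate $j$ thus has error at most
$\err_\ell(y)+(w_{(\ell)}+w_j)/\eta$. In all cases,
\[
\err_{\ell/2}(\tilde y)\le\err_\ell(y)+2w_{(\ell/2)}/\eta.
\]
Now $\frac\ell2\exp(w_{(\ell/2)}/2)\le\sum_j\exp(w_j/2)$, and
$\E\exp(w_j/2)$ is a finite universal constant. Jensen's inequality gives
$\E w_{(\ell/2)}\lesssim\log(4d/\ell)$. Summing over the rounds,
\[
\E\err_1(y')\le\err_k(y)+\frac Cn\sqrt{\frac k\rho}\,
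\sum_{i\ge0}2^{-i/4}\Bigl(\log\frac{4d}k+i\Bigr).
\]
Since $\log(4d/k)\ge\log2$, the sum is $O(\log(4d/k))$.
\end{proof}

\subsection{Subsampling, Then Repairing}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
Let $Q=A/B$. When $\delta>0$, let $\rho$ be as in Lemma~\ref{lem:conv}.

Suppose first that $Q\le2$, so that $n_p^*\asymp A$. It is enough to achieve
expected $L_\infty$ error $O(a/n)$. If $\Lambda\le2d$, then
$\sqrt{d/\rho}\asymp a$, and we apply Theorem~\ref{thm:repair} with $y=0$ and
$d<k\le2d$. If $\Lambda>2d$, then $\eps\ge\delta$, since $\eps<\delta$ would give
$\Lambda<2$. In this case we use the mechanism of
\cite[Theorem~4.1]{SU16}, which adds noise with density proportional to
$\exp(-\eps n\|z\|_\infty/2)$. It is $(\eps,0)$-DP, and the $L_\infty$ norm of its
noise has a gamma distribution with mean $2d/\eps n\le4a/n$.

Now suppose that $Q>2$. Then $n\ge Cn_p^*\ge CB$, so
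$m=\lfloor\delta n/2\rfloor\ge\delta n/4$. Let $y$ be the average of $m$ rows
sampled uniformly with replacement. A given row is used with probability at most
$\delta/2$, so $y$ is $(0,\delta/2)$-DP. By Hoeffding's lemma, each $y_j-\oD_j$
is subgaussian with variance proxy $1/m$.

If $p\le\log(1+Q)$, we output $y$. The subgaussian moment bound gives
$\E\|y-\oD\|_p\lesssim d^{1/p}\sqrt{p/m}$, so $n\ge CpB$ suffices.

If $p>\log(1+Q)$, we repair $y$. By Fact~\ref{fact:Q}, $d/Q^2\ge50$ and
$\Lambda\le d$. The latter gives $\sqrt{d/\rho}\asymp a$. Run the mechanism of
Theorem~\ref{thm:repair} on $y$, with $k$ the power of two in $[d/Q^2,2d/Q^2)$.
By Lemma~\ref{lem:conv} and basic composition, the result $y'$ is
$(\eps,\delta)$-DP.

Since $\E\exp(m(y_j-\oD_j)^2/4)\le\sqrt2$ for each $j$, we have
$k\,\E\exp(m\err_k(y)^2/4)\le\sqrt2\,d$. By Jensen's inequality,
$\E\err_k(y)\lesssim\sqrt{\log Q/m}$. Using $a/Q=\alpha B$, we conclude that
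\[
\E\|y'-\oD\|_\infty\lesssim\sqrt{\frac{\log Q}{\delta n}}+\frac{a\log Q}{Qn}
=\alpha\left(\sqrt{\frac{B\log Q}n}+\frac{B\log Q}n\right).
\]
The error is therefore at most $\alpha$ once $n\ge CB\log(1+Q)$. All of these
mechanisms use polynomially many arithmetic operations and samples from standard
distributions.
\end{proof}

\appendix
\section{From Concentrated to Approximate Differential Privacy}\label{app:conv}

The argument below is a simplified form of the conversion in \cite{CKS20}.

\begin{proof}[Proof of Lemma~\ref{lem:conv}]
Let $P,P'$ be the output distributions on two databases that differ in one row.
If $\eps<\delta$, their Kullback--Leibler divergence is at most
$\rho\le\delta^2/2$. By Pinsker's inequality, their total variation distance is
at most $\delta/2$.

If $\eps\ge\delta$, then $\Lambda\ge1$. Put $s=2\Lambda/\eps\ge2$, so that
$\rho\le\eps/4s$. Let $Z=\log(dP/dP')$, regarded as a random variable under $P$.
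We use $(1-e^{-x})_+\le x_+\le e^{sx}/s$. For every event $S$,
\[
P(S)-e^\eps P'(S)\le\E(1-e^{\eps-Z})_+\le\frac1s\,\E e^{s(Z-\eps)}
\le\frac1s\,e^{s(s+1)\rho-s\eps}\le\frac\eps{2\Lambda}\,e^{-\Lambda}
\le\frac\delta2,
\]
where the last step uses $e^{-\Lambda}\le\delta/\eps$.
\end{proof}

\end{document}
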